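\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{SL(2,\mathbb{Z})}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}

\title{\bf\normalsize THE TURAEV-VIRO-OCNEANU SPACE OF THE TORUS AND THE CENTER OF THE TUBE ALGEBRA FOR SUBFACTORS OF INFINITE DEPTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a subfactor of finite depth, Sato and Wakui identified the Turaev-Viro-Ocneanu space of the torus with the center of the tube algebra, compatibly with the actions of $\SL$. We show that the Hilbert space form of their theorem holds in arbitrary depth. We determine exactly when the algebraic form holds, and exactly when the Hilbert spaces are nonzero. For subfactors of subexponential growth we renormalize the state sum and obtain a nonzero unitary representation of $\SL$ on asymptotically central sequences. If the principal graph grows subexponentially and the reduced tube algebra is of type I with Hausdorff spectrum $\Omega$, we obtain continuous modular data on a space $L^2(\Omega,\nu)$. This applies to $A_\infty$-subfactors of every index above $4$. Finally, we construct a strongly amenable subfactor whose tube algebra has no nonzero positive $\SL$-invariant trace, so that no such data can exist in general.
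\end{abstract}

\section{Introduction}

Ocneanu associated a $(2+1)$-dimensional TQFT and a tube algebra to every subfactor of finite index and finite depth. Izumi \cite{Izumi} wrote down an action of $\SL$ on the center of the tube algebra in terms of sectors. Building on \cite{KSW}, Sato and Wakui \cite[Theorem 4.1]{SW} proved that this center is equivariantly isomorphic to the space which the TQFT assigns to the torus. Their theorem is now the genus one case of the isomorphism between the Turaev-Viro theory of a spherical fusion category and the Reshetikhin-Turaev theory of its Drinfeld center \cite{BK,TV}. There is also a version for non-semisimple finite tensor categories \cite{MSWY}. All these results require finitely many irreducible objects.

In infinite depth, the tube algebra and its representations have been studied in \cite{GJ,PSV,NY}. The skein space of the torus still makes sense, and it is the tube algebra modulo commutators \cite{Walker}. It has been computed algebraically for some quantum groups \cite{FG,GJV}. But the state sum, which gives the inner product and the passage to the center, diverges. Sato asked whether strong amenability is enough to obtain a state sum theory \cite[\S9.4]{Ohtsuki}. The closest earlier work that we know concerns the Kauffman bracket: the Yang-Mills measure of \cite{BFK}, and the unitary representations for punctured surfaces of \cite{CM}. We know of no previous extension of the Sato-Wakui theorem to general subfactors of infinite depth.

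In this paper we prove the following.

\begin{enumerate}
\item[(1)] In arbitrary depth, Izumi's formulas define a unitary action of $\SL$ on the square summable center of the tube algebra, and this space is equivariantly isomorphic to the Hilbert completion of the Turaev-Viro-Ocneanu space. The same map is an isomorphism of the uncompleted spaces if and only if every sector has a finite conjugacy class. The Hilbert spaces are nonzero if and only if the dimensions of the irreducible sectors are bounded (Theorem \ref{main}).
\item[(2)] When the dimensions are unbounded, one therefore has to renormalize. Under subexponential growth, we construct a nonzero equivariant map from the Turaev-Viro-Ocneanu space to the Hilbert space of asymptotically central sequences (Theorem \ref{asymptotic}).
\item[(3)] Suppose only that the number of sectors grows subexponentially, but that the reduced tube algebra is of type I with Hausdorff spectrum $\Omega$. Then the renormalized completion is $L^2(\Omega,\nu)$ for a nonzero measure $\nu$. So $\SL$ acts unitarily on a completion of the center of the multiplier algebra, and $T$ is diagonal (Theorem \ref{continuous}).
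\item[(4)] One would like to have a measure as in (3) for every subfactor, or at least for every strongly amenable one. This is false, even if $\Omega$ is replaced by an arbitrary family of positive traces (Theorem \ref{counter}).
\end{enumerate}

For finite depth, each of (1), (2) and (3) reduces to the theorem of Sato and Wakui. We do not know whether the hypothesis on the spectrum in (3) is needed, and we do not construct invariants of closed $3$-manifolds.

Section 2 sets up the tube algebra and the space of the torus. Section 3 contains the two identities on which everything else rests. We prove (1) in Section 4, and (2) and (3) in Section 5. In Section 6 we treat quantum groups and construct the example (4).

We write $x\prec\sigma$ if $x$ is an irreducible component of $\sigma$, and we put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
These matrices are called $S'$ and $T'$ in \cite{SW}.

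\section{Tube Algebras and Turaev-Viro-Ocneanu Spaces in Arbitrary Depth}

Let $M$ be an infinite factor. A {\it system} is a countable set $\Delta\ni\id$ of mutually inequivalent irreducible endomorphisms of $M$ with finite index, which is closed, up to equivalence, under taking conjugates and irreducible components of products. It is {\it finitely generated} if it consists of the components of the powers of one self-conjugate endomorphism $\rho$. In that case $|x|$ denotes the least $n$ with $x\prec\rho^n$. The canonical endomorphism of a subfactor of finite index generates such a system, which is finite exactly when the depth is finite. Our general arguments use only the rigid $C^*$-tensor category spanned by $\Delta$, and apply to any such category with simple unit and countably many simple objects.

We denote intertwiner spaces by $(\sigma,\sigma')$ and statistical dimensions by $d(\sigma)$. Let $r_x\in(\id,\bar xx)$ and $\bar r_x\in(\id,x\bar x)$ be standard solutions of the conjugate equations, of norm $d(x)^{1/2}$. Let $\tr$ be the spherical trace, with $\tr(1_\sigma)=d(\sigma)$. Bending a strand of an intertwiner $X$ by $r$ or $\bar r$ preserves $\tr(X^*X)$.

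The {\it tube algebra} is the algebraic direct sum
$$A=\bigoplus_{\xi,\zeta,\eta\in\Delta}(\xi\zeta,\zeta\eta).$$
In the notation of \cite{Izumi}, its operations are
\begin{align*}
(\xi\zeta|X|\zeta\eta)(\eta'\zeta'|Y|\zeta'\eta'')
&=\delta_{\eta,\eta'}\sum_{\nu,W}(\xi\nu|W^*\zeta(Y)X\xi(W)|\nu\eta''),\\
(\xi\zeta|X|\zeta\eta)^*&=(\eta\bar\zeta|\bar\zeta(\xi(\bar r_\zeta^*)X^*)r_\zeta|\bar\zeta\xi),
\end{align*}
where $\nu\in\Delta$ and $W$ runs over a basis of isometries in $(\nu,\zeta\zeta')$ with orthogonal ranges. The comparison of this product with Ocneanu's in \cite{SW} involves finitely many sectors at a time, once the global index is scaled out. We therefore work with one tube algebra only.

Let $A_\zeta$ be the part of $A$ with middle label $\zeta$. The elements $p_\xi=(\xi\,\id|1|\id\,\xi)$ are orthogonal projections, and $p_\xi A_\zeta p_\eta=(\xi\zeta,\zeta\eta)$. The letter $p$ will always denote a finite sum of distinct $p_\xi$. The elements $[\zeta]=(\id\,\zeta|1|\zeta\,\id)$ multiply according to the fusion rules. The formula
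$$\tau(\xi\zeta|X|\zeta\eta)=\delta_{\xi,\eta}\delta_{\zeta,\id}\tr(X)$$
defines a faithful positive trace \cite{Izumi,GJ,PSV}. The summands of $A$ are orthogonal for $\langle a,b\rangle_\tau=\tau(b^*a)$, and
$$\|(\xi\zeta|X|\zeta\eta)\|_\tau^2=\tr(X^*X)/d(\zeta).$$
We denote the completion by $L^2(A)$.

Put $V=\bigoplus_\xi p_\xi Ap_\xi$. It contains the center $\cZ(A)$ of $A$. We use the multipliers
$$D=\sum_\xi d(\xi)p_\xi,\qquad t=\sum_\xi(\xi\bar\xi|r_\xi\bar r_\xi^*|\bar\xi\xi).$$
The {\it twist} $t$ is a central unitary with inverse $\sum_\xi(\xi\xi|1|\xi\xi)$. There are two further inner products on $V$:
$$\langle a,b\rangle=\tau(D^{-1}b^*a),\qquad \langle a,b\rangle_I=\tau(Db^*a).$$
The second one is Izumi's. Let $\overline V$ and $\overline V_I$ be the completions. Then $D:\overline V_I\to\overline V$ is unitary, and $\overline V_I\subset L^2(A)$. Izumi's operators on $V$ are
$$S_\Delta(\xi\zeta|X|\zeta\xi)=\frac{d(\xi)}{d(\zeta)}\,(\bar\zeta\xi|r_\zeta^*\bar\zeta(X\xi(\bar r_\zeta))|\xi\bar\zeta),\qquad T_\Delta a=ta.$$

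\medskip
For an oriented surface $F$, let $Z(F)$ be the skein space. It is spanned by isotopy classes of finite graphs in $F$, with edges colored by sums of elements of $\Delta$ and vertices colored by intertwiners. A linear combination of graphs which agree outside a disc is set to zero if its evaluation in the disc is zero. For finite $\Delta$ and closed $F$, this is the Turaev-Viro-Ocneanu space \cite{Kirillov}. We take it as the definition for every $\Delta$.

Let $\Sigma=\mathbb{R}^2/\Z^2$ and $\Sigma^\circ=\Sigma\setminus\{0\}$. The group $\SL$ acts on both surfaces, and hence on their skein spaces. We draw $(\xi\zeta|X|\zeta\eta)$ in the unit square with the vertex $X$ in the middle. The strand $\xi$ enters at the top, $\eta$ leaves at the bottom, and $\zeta$ runs from left to right. With the vertical sides identified, the product of $A$ is the stacking of annuli. The next lemma is standard \cite{Walker,Kirillov}. We recall the proof to show that it does not use finiteness.

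\begin{lem}\label{skein}
This drawing identifies $V$ with $Z(\Sigma^\circ)$. The natural equivariant map $u:V\to Z(\Sigma)$ is surjective, with kernel $V\cap[A,A]$. Hence $Z(\Sigma)=A/[A,A]$.
\end{lem}

\begin{proof}
Make a graph in $\Sigma^\circ$ transverse to the sides of the square. Its evaluation in the square is an intertwiner $X\in(\sigma\sigma',\sigma'\sigma)$. Decompose $\sigma$ and $\sigma'$ into irreducibles, using the same isometries on opposite sides. This gives an element of $V$. Every isotopy and local relation is composed of moves inside the square and of moves which push an intertwiner across a side. The first kind does not change $X$. The second kind does not change the sum over isometries, by semisimplicity. So we have an inverse of $V\to Z(\Sigma^\circ)$.

Every graph in $\Sigma$ can be moved off $0$, and $\Ker u$ is spanned by the differences arising from pushing an edge across $0$. If the edge is drawn slanted, such a push is a small vertical translation. It moves a horizontal band from one end of the square to the other, so it changes the element of $V$ by a sum of commutators. Conversely, for $a\in p_\xi Ap_\eta$ and $b\in p_\eta Ap_\xi$, the graphs $ab$ and $ba$ are isotopic in $\Sigma$. Finally, $a=[p_\xi,a]$ if $\xi\neq\eta$.
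\end{proof}

\begin{lem}\label{action}
The action of $\SL$ on $V=Z(\Sigma^\circ)$ is given by $S=DS_\Delta D^{-1}$ and $T=DT_\Delta D^{-1}$. It is unitary for $\langle\ ,\ \rangle$. It fixes the empty graph $p_\id$, and $Sp_\xi=[\xi]$.
\end{lem}

\begin{proof}
The map $S$ turns the square by a right angle. Reading the turned vertex in the standard way bends its two $\zeta$-strands, which gives $r_\zeta^*\bar\zeta(X\xi(\bar r_\zeta))$. The map $T$ is the Dehn twist along a horizontal circle, and this is multiplication by $t$. The squared norm of $(\xi\zeta|X|\zeta\xi)$ is $\tr(X^*X)/(d(\xi)d(\zeta))$, so $S$ is unitary. Since $t$ is unitary and commutes with $D$, so is $T$.
\end{proof}

We give $Z(\Sigma)$ the quotient seminorm of $V$, and denote its separated completion by
$$Z_2(\Sigma)=\overline V/\,\overline{\Ker u}.$$

\section{Loop Operators on the Punctured Torus}

For an endomorphism $x$ with components in $\Delta$, let $B_x:V\to V$ insert a small loop colored by $x$ around the puncture. These are the plaquette operators of the string-net model \cite{Kirillov}. From the pictures, $B_x$ commutes with $\SL$, and for the appropriate orientation of the loop
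\begin{equation}\label{loop}
B_{x\oplus y}=B_x+B_y,\qquad B_yB_x=B_{xy},\qquad uB_x=d(x)u.
\end{equation}
If $\Delta$ is finite with global index $\lambda$, then the state sum of $\Sigma\times[0,1]$ is the projection $\lambda^{-1}\sum_xd(x)B_x$ \cite[\S\S3 and 5]{Kirillov}. In that case $Z_2(\Sigma)$ is $Z(\Sigma)$ with the inner product of the TQFT.

To express $B_x$ in the tube algebra, fix a $\tau$-orthonormal basis $\cB_{\xi x\eta}$ of $p_\xi A_xp_\eta$ for all $\xi,x,\eta\in\Delta$.

\begin{lem}\label{basis}
For $\xi,x\in\Delta$ and $a\in p_\xi Ap_\xi$, we have the following finite sums:
\begin{gather}
\sum_\eta d(\eta)\sum_{e\in\cB_{\xi x\eta}}ee^*=d(x)^2p_\xi=\sum_\eta d(\eta)\sum_{e\in\cB_{\eta x\xi}}e^*e,\label{unit}\\
B_xa=\frac1{d(x)}\sum_\eta d(\eta)\sum_{e\in\cB_{\xi x\eta}}e^*ae.\label{Bx}
\end{gather}
\end{lem}

\begin{proof}
Choose isometries $W\in(\eta,\bar x\xi x)$, $\eta\in\Delta$, with $\sum WW^*=1$. Put
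$$e_W=(\xi x|x(W^*)\bar r_x|x\eta).$$
By Frobenius reciprocity, the $e_W$ with a given $\eta$ form an orthogonal basis of $p_\xi A_xp_\eta$, with $\|e_W\|_\tau^2=d(\eta)/d(x)$. The sums in the lemma do not depend on the bases, so we may use these elements after normalizing them.

In the picture of $\sum_We_We_W^*$, the relation $\sum WW^*=1$ removes both vertices. What remains is the strand $\xi$ and a contractible loop $x$, that is, $d(x)p_\xi$. This is the first half of (\ref{unit}). The second half follows because $e\mapsto e^*$ is an antiunitary from $p_\eta A_xp_\xi$ onto $p_\xi A_{\bar x}p_\eta$.

In the picture of $\sum_We_W^*ae_W$ in $\Sigma^\circ$, the two vertices meet across the horizontal side. Removing them leaves $a$ and a loop $x$ around the puncture. This is (\ref{Bx}).
\end{proof}

By (\ref{unit}), the left and right multiplications $L_a$ and $R_a$ by $a\in A$ are bounded on $L^2(A)$, as in \cite{GJ,PSV}. We denote their common norm by $\|a\|_\infty$. Let $\Pi_x$ be the projection onto the closure of $A_x$, and let $\Tr$ be the usual trace of operators.

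\begin{prop}\label{trace}
For $x\in\Delta$ and $a,b\in V$,
\begin{equation}\label{tr}
d(x)\langle B_xa,b\rangle=\Tr(L_aR_{b^*}\Pi_x).
\end{equation}
Moreover $\dim pA_xp\le\tau(p)^2$. In particular, there is a constant $C_{a,b}$, independent of $x$, such that
\begin{equation}\label{decay}
|\langle B_xa,b\rangle|\le\frac{C_{a,b}}{d(x)}=C_{a,b}\langle B_xp_\id,p_\id\rangle.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{Bx}), the left side of (\ref{tr}) is $\sum_e\tau(e^*aeb^*)$, where $e$ runs over the orthonormal basis of $A_x$. This is the right side. The dimension of $(\xi x,x\eta)$ is the multiplicity of $x$ in $\xi x\bar\eta$, which is at most $d(\xi)d(\eta)$. Summing gives the bound on $\dim pA_xp$. If $a,b\in pAp$, we can take $C_{a,b}=\tau(p)^2\|a\|_\infty\|b\|_\infty$. The last equality holds because $p_\id A_xp_\id$ is one-dimensional.
\end{proof}

We measure the failure of $z\in\overline V_I$ to commute with $A_x$ by
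$$\cE_x(z)=\sum_{\xi,\eta}d(\xi)d(\eta)\sum_{e\in\cB_{\xi x\eta}}\|ze-ez\|_\tau^2.$$

\begin{prop}\label{energy}
For $x\in\Delta$, the operator $B_x$ extends to $\overline V$, with $\|B_x\|\le d(x)$ and $B_x^*=B_{\bar x}$. For $z\in\overline V_I$ and $v=Dz$,
\begin{equation}\label{dirichlet}
\cE_x(z)=2d(x)\operatorname{Re}\langle(d(x)-B_x)v,v\rangle.
\end{equation}
\end{prop}

\begin{proof}
First let $z\in V$, and expand the squares. By (\ref{unit}), the terms $\|ze\|_\tau^2$ add up to $d(x)^2\tau(Dz^*z)=d(x)^2\|v\|^2$. The same is true of the terms $\|ez\|_\tau^2$. The cross terms add up to
$$-2\operatorname{Re}\sum_e\tau(e^*vev^*)=-2d(x)\operatorname{Re}\langle B_xv,v\rangle.$$
This proves (\ref{dirichlet}) on $V$.

Replacing $e$ by $e^*$ in $\sum_e\tau(e^*aeb^*)$ shows that $\langle B_xa,b\rangle=\langle a,B_{\bar x}b\rangle$. Since $\cE_y\ge0$ for every $y\prec x\bar x$, we get
$$\|B_xv\|^2=\langle B_{x\bar x}v,v\rangle\le d(x)^2\|v\|^2.$$
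Thus $B_x$ is bounded. So is the map sending $z$ to the weighted family of commutators $ze-ez$, by (\ref{dirichlet}). The identity therefore extends to $\overline V_I$ by continuity.
\end{proof}

\section{Correspondence between the Center and the Turaev-Viro-Ocneanu Space}

The {\it square summable center} of the tube algebra is the Hilbert space
$$\cZ_2(A)=\{z\in\overline V_I\mid az=za\ \text{for all}\ a\in A\}.$$
The {\it conjugacy class} of $\xi\in\Delta$ is the set of all $\eta\in\Delta$ such that $\eta\prec\bar x\xi x$ for some $x\in\Delta$. Equivalently, it is the set of $\eta$ with $p_\xi Ap_\eta\ne0$.

\begin{thm}\label{main}
Let $\Delta$ be an arbitrary system.
\begin{enumerate}
\item[(i)] The operators $S_\Delta$ and $T_\Delta$ define a unitary representation of $\SL$ on $\cZ_2(A)$ which preserves $\cZ(A)$. The formula $\varphi(z)=u(Dz)$ defines an equivariant unitary isomorphism $\cZ_2(A)\to Z_2(\Sigma)$ and an equivariant injection $\cZ(A)\to Z(\Sigma)$.
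\item[(ii)] The map $\varphi:\cZ(A)\to Z(\Sigma)$ is an isomorphism if and only if all conjugacy classes of $\Delta$ are finite.
\item[(iii)] The space $Z_2(\Sigma)$ is nonzero if and only if $\sup_{x\in\Delta}d(x)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\mathcal H$ be the space of $v\in\overline V$ such that $B_xv=d(x)v$ for all $x$. By (\ref{loop}), the space $(B_{\bar x}-d(x))V$ lies in $\Ker u$. Hence $(\Ker u)^\perp\subset\mathcal H$. By (\ref{dirichlet}), we have $\mathcal H\subset D\cZ_2(A)$. If $z\in\cZ_2(A)$, then
$$\langle ab-ba,z\rangle_\tau=\langle b,a^*z-za^*\rangle_\tau=0\qquad(a,b\in A).$$
Since $\langle c,Dz\rangle=\langle c,z\rangle_\tau$ for $c\in V$, Lemma \ref{skein} shows that $Dz\perp\Ker u$. Therefore
$$(\Ker u)^\perp=\mathcal H=D\cZ_2(A).$$
This space is invariant under $\SL$, and the quotient map takes it isometrically onto $Z_2(\Sigma)$. Its intersection with $V$ is $D\cZ(A)$. Now (i) follows from Lemma \ref{action}.

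(ii) Suppose that the classes are finite, and let $a\in(\xi\zeta,\zeta\xi)$. By (\ref{Bx}), every $B_xa$ lies in the sum of the spaces $(\xi'\zeta',\zeta'\xi')$ with $\xi'$ in the class of $\xi$ and $\zeta'$ in the class of $\zeta$. So the $B_xa$ span a finite-dimensional subspace of $V$, invariant under the self-adjoint family $\{B_y\}$. This subspace is the orthogonal sum of its intersection with $\mathcal H$ and of the span of its images under the operators $B_y-d(y)$. The second summand lies in $\Ker u$. Hence $u(a)\in\varphi(\cZ(A))$.

Conversely, suppose that $u(p_\xi)=u(Dz)$ with $z\in\cZ(A)$, and choose $p$ with $z=pz$. The trace $\tau$ extends to a faithful normal semifinite trace on the von Neumann algebra generated by the $L_a$. Let $q$ be the support of $z$ in this algebra. It is a central projection, and $q\le p$. The functional $a\mapsto\tau((1-q)a)$ is a trace on $A$ which vanishes at $Dz$. By Lemma \ref{skein} it vanishes at $p_\xi$, so $p_\xi\le q$. Then $p_\xi A(1-p)=p_\xi Aq(1-p)=0$, and the class of $\xi$ is finite.

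(iii) Let $P$ be the projection onto $\mathcal H$. For a finitely supported probability measure $\mu$ on $\Delta$, put
$$K_\mu=\sum_x\mu(x)d(x)^{-1}B_x.$$
These operators form a convex semigroup of contractions, and $PK_\mu=P$. The unique vector of least norm in the closure of $\{K_\mu a\}_\mu$ is fixed by the semigroup. It is therefore equal to $Pa$.

If $d(x)\le m$ for all $x$, then $\langle K_\mu p_\id,p_\id\rangle\ge m^{-2}$ for all $\mu$, by (\ref{decay}). Hence $Pp_\id\ne0$.

Conversely, suppose that $\mathcal H\ne0$. Choose $a\in V$ with $c=\|Pa\|^2>0$, and then $\mu$ with $\|K_\mu a-Pa\|\,\|a\|\le c/2$. Let $x\in\Delta$ be arbitrary. The contraction $d(x)^{-1}B_x$ fixes $Pa$, so
$$|\langle d(x)^{-1}B_xK_\mu a,a\rangle|\ge c/2.$$
Here $d(x)^{-1}B_xK_\mu=K_{\mu'}$, where $\mu'$ is supported on the components of the products $yx$ with $\mu(y)>0$. By (\ref{decay}), one of these components $z\prec yx$ satisfies $d(z)^2\le2C_{a,a}/c$. Since $x\prec\bar yz$, we obtain
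$$d(x)\le(2C_{a,a}/c)^{1/2}\max_{\mu(y)>0}d(y).$$
The right side does not depend on $x$.
\end{proof}

For $a=(\xi\zeta|X|\zeta\xi)$ and $b=(\eta\zeta'|Y|\zeta'\eta)$, define $a\star b$ as follows. If $\zeta=\zeta'$, it is $d(\zeta)^{-1}$ times the graph in $\Sigma^\circ$ obtained by placing $a$ to the right of $b$. Otherwise it is zero. For finite $\Delta$, its restriction to $\mathcal H$ is a positive multiple of the fusion product of \cite[\S3]{SW}. The relation between the two products also survives in infinite depth.

\begin{cor}
The space $D\cZ(A)$ is closed under $\star$, and $z\mapsto S^{-1}Dz$ is an algebra isomorphism from $\cZ(A)$ onto $(D\cZ(A),\star)$.
\end{cor}

\begin{proof}
Turning the picture gives $S(a\star b)=D^{-1}(Sa)(Sb)$. The space $D\cZ(A)$ is invariant under $S$ by Theorem \ref{main}.
\end{proof}

\begin{rems}
1. For finite $\Delta$, Theorem \ref{main} gives the equivariant isomorphism of \cite[Theorem 4.1]{SW}, up to the normalization of basis vectors. The automorphism $Q$ of $\SL$ appearing there is the interchange of the two coordinates of $\Sigma$.

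2. The condition in (ii) holds for every system graded by $\Z^k$ with finite neutral part. For the subfactor with principal graph $A_{\infty,\infty}$ we have $\Delta=\Z$, and $\SL$ acts on $\cZ_2(A)=\ell^2(\Z^2)$ by permutations. In particular, $T$ may have infinite order.
\end{rems}

\section{Renormalized State Sums}

By Theorem \ref{main}(iii), the center is zero when the dimensions are unbounded. However, (\ref{decay}) says that the terms of the formal state sum $\sum_xd(x)\langle B_xa,b\rangle$ are bounded. So we should divide by the {\it number} of terms and not by the global index. Summing over the color of a loop around a puncture is the idea behind the Yang-Mills measure in \cite{BFK}. The averaging below is the usual F\o lner construction of traces.

\begin{defn}
A {\it positive bitrace} is a sesquilinear form $\Phi$ on $A$ which vanishes when either variable is a commutator, and for which $a\otimes b\mapsto\Phi(a,b^*)$ is a positive functional on $A\otimes A^{\rm op}$. It is {\it invariant} if the induced form on $Z(\Sigma)$ is $\SL$-invariant.
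\end{defn}

The basic example is $\int\chi(a)\overline{\chi(b)}\,d\nu(\chi)$, where $\nu$ is a measure on a set of positive traces on $A$. The definition does not require $\Phi(a,a)\ge0$.

A sequence of functions $w_n:\Delta\to(0,\infty)$ is {\it slowly varying} if $\sum_xw_n(x)=1$, if $w_n(\bar x)=w_n(x)$, and if for each $\zeta\in\Delta$ there are numbers $\delta_n\to0$ such that
$$|w_n(y)-w_n(x)|\le\delta_nw_n(x)\qquad\text{whenever }y\prec x\zeta.$$
Taking conjugates gives the same kind of estimate for $y\prec\zeta x$. We fix a free ultrafilter $\omega$ on $\mathbb N$.

\begin{prop}\label{bitrace}
Let $(w_n)$ be slowly varying, and put
$$\Phi_n(a,b)=\sum_xw_n(x)\Tr(L_aR_{b^*}\Pi_x)\qquad(a,b\in A).$$
This sequence is bounded, and it tends to zero if $a$ or $b$ lies in $[A,A]$. The limit $\Phi=\lim_\omega\Phi_n$ is an invariant positive bitrace with $\Phi(p_\id,p_\id)=1$.
\end{prop}

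\begin{proof}
We work on $pL^2(A)p$, with $p$ so large that all elements under consideration lie in $pAp$. By Proposition \ref{trace}, each $\Pi_x$ has rank at most $\tau(p)^2$ there. So $W_n=\sum_xw_n(x)\Pi_x$ is a positive operator of trace at most $\tau(p)^2$, and
$$\Phi_n(a,b)=\Tr(L_aR_{b^*}W_n).$$
This gives boundedness, and positivity on $A\otimes A^{\rm op}$.

Let $a\in pA_\zeta p$. Then $\Pi_yL_a\Pi_x=0$ unless $y\prec\zeta x$. For a given $x$ there are at most $d(\zeta)^2$ such $y$, since each has $d(y)\ge d(x)/d(\zeta)$. Thus
$$[W_n,L_a]=\sum_{x,y}(w_n(y)-w_n(x))\Pi_yL_a\Pi_x$$
has trace norm at most $\delta_nd(\zeta)^2\tau(p)^2\|a\|_\infty$. It follows that
$$\Phi_n(aa'-a'a,b)=\Tr(L_{a'}R_{b^*}[W_n,L_a])\longrightarrow0.$$
The second variable is treated in the same way.

For $a,b\in V$, formula (\ref{tr}) gives $\Phi_n(a,b)=\sum_xw_n(x)d(x)\langle B_xa,b\rangle$. This is invariant, because $\SL$ acts unitarily and commutes with every $B_x$. It equals $1$ for $a=b=p_\id$.
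\end{proof}

From now on $\Delta$ is finitely generated. We consider two growth conditions:
\begin{align*}
&\text{(G1)}\qquad \sum_xe^{-\varepsilon|x|}<\infty\quad\text{for all }\varepsilon>0;\\
&\text{(G2)}\qquad \sum_xd(x)^2e^{-\varepsilon|x|}<\infty\quad\text{for all }\varepsilon>0.
\end{align*}
Condition (G1) says that the principal graph has subexponential growth. Condition (G2) is the stronger, weighted version. Put $f_n(x)=e^{-|x|/n}$. Under (G1), the functions $f_n/\sum_xf_n(x)$ are slowly varying.

The {\it asymptotic center} $\cZ_\omega(A)$ is the closed subspace of the Hilbert space ultrapower of $\overline V_I$ consisting of the sequences $(z_n)$ with $\lim_\omega\cE_x(z_n)=0$ for all $x$. By (\ref{dirichlet}), each $\cE_x$ is $\SL$-invariant. So Izumi's operators act unitarily on $\cZ_\omega(A)$.

For a function $f$ on $\Delta$ with $\sum_xd(x)^2|f(x)|<\infty$, put $B(f)=\sum_xf(x)d(x)B_x$. This series converges in norm.

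\begin{thm}\label{asymptotic}
Assume {\rm(G2)}. For $a\in V$, put
$$z_n(a)=\frac{D^{-1}B(f_n)a}{\|B(f_n)p_\id\|}.$$
Then $u(a)\mapsto(z_n(a))$ is a well-defined $\SL$-equivariant linear map $Z(\Sigma)\to\cZ_\omega(A)$, and it sends the empty graph to a unit vector. The pull-back of Izumi's inner product is the renormalized state sum $\Phi$ of a slowly varying sequence. In particular this $\Phi$ is positive semidefinite, and $\SL$ acts unitarily on the resulting nonzero completion of $Z(\Sigma)$.
\end{thm}

To prove this, we need to know that convolution preserves slow variation. The proof of this fact uses intertwiners, and not only the fusion rules.

\begin{lem}\label{convolution}
Let $f>0$ be a function on $\Delta$ such that $f(y')\le cf(y)$ whenever $y'\prec y\zeta$. Then, for every $x\in\Delta$, the function
$$z\longmapsto\frac1{d(z)}\sum_y\dim(y,xz)\,d(y)f(y)$$
has the same property.
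\end{lem}

\begin{proof}
For an endomorphism $\sigma$, let $f_\sigma\in(\sigma,\sigma)$ be equal to $f(y)$ on the $y$-isotypic part. The function in question is $\tr(f_{xz})/d(z)$. The operators $f_{xz\zeta}$ and $f_{xz}\otimes1_\zeta$ commute, so the hypothesis gives
$$f_{xz\zeta}\le c\,f_{xz}\otimes1_\zeta.$$
Let $W\in(z',z\zeta)$ be an isometry. Multiply the inequality by the projection $1_x\otimes WW^*$ and take the trace. The left side becomes $\tr(f_{xz'})$. Since $z$ is irreducible, the partial trace of $WW^*$ over $\zeta$ is the scalar $d(z')/d(z)$. So the right side becomes $c\,d(z')\tr(f_{xz})/d(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
The operator $B(f_n)$ is self-adjoint. By (\ref{loop}) and Frobenius reciprocity, $B(f_n)^2=B(g_n)$, where
$$g_n(z)=\sum_xd(x)f_n(x)\,\frac1{d(z)}\sum_y\dim(y,xz)\,d(y)f_n(y).$$
The function $g_n$ is positive and satisfies $g_n(\bar z)=g_n(z)$. By (\ref{decay}), $\sum_zg_n(z)=\|B(f_n)p_\id\|^2$. If $z'\prec z\zeta$, then also $z\prec z'\bar\zeta$, and Lemma \ref{convolution} gives
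$$e^{-|\zeta|/n}\le g_n(z')/g_n(z)\le e^{|\zeta|/n}.$$
So $w_n=g_n/\sum_zg_n(z)$ is slowly varying, and
$$\langle z_n(a),z_n(b)\rangle_I=\Phi_n(a,b).$$
By Proposition \ref{bitrace}, the sequence $z_n(a)$ is bounded, has norm one for $a=p_\id$, and tends to zero for $a\in\Ker u$. Each $z_n$ is equivariant by Lemma \ref{action}.

It remains to show that $\cE_x(z_n(a))\to0$. We have $B_xB(f_n)=d(x)B(f_n')$, where $f_n'(z)$ is a weighted mean of the values of $f_n$ on the components of $z\bar x$. Thus $h_n=f_n-f_n'$ satisfies $|h_n|\le(e^{|x|/n}-1)f_n$. Expand $B(f_n)B(h_n)$ in the operators $B_z$ and apply (\ref{decay}) to every term. Since the fusion coefficients are nonnegative, this gives
$$|\langle B(h_n)a,B(f_n)a\rangle|\le C_{a,a}\,(e^{|x|/n}-1)\,\|B(f_n)p_\id\|^2.$$
By (\ref{dirichlet}), we conclude that $\cE_x(z_n(a))\le2d(x)^2C_{a,a}(e^{|x|/n}-1)$.
\end{proof}

We now turn to the continuous analogue of a Verlinde basis. The {\it reduced tube algebra} $\mathfrak A$ is the completion of $A$ in the norm $\|\ \|_\infty$. Let $\Omega$ be its spectrum. Suppose that $\mathfrak A$ is of type I and that $\Omega$ is Hausdorff. By the Dauns-Hofmann theorem, the center of the multiplier algebra is $C_b(\Omega)$. Every $\pi\in\Omega$ maps $\mathfrak A$ onto the compact operators, so $\pi(p)$ has finite rank. Hence
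$$\hat a(\pi)=\Tr\pi(a)$$
is a Borel function on $\Omega$ for every $a\in p\mathfrak Ap$. For $a\in A$, it depends only on the class of $a$ in $Z(\Sigma)$.

\begin{thm}\label{continuous}
Assume {\rm(G1)}, and assume that $\mathfrak A$ is of type I with Hausdorff spectrum $\Omega$. Let $\Phi$ be the renormalized state sum of any slowly varying sequence. Then there is a unique Radon measure $\nu$ on $\Omega$ such that
\begin{equation}\label{verlinde}
\Phi(a,b)=\int_\Omega\hat a\,\overline{\hat b}\,d\nu\qquad(a,b\in A).
\end{equation}
It is nonzero, and the map $Z(\Sigma)\to L^2(\Omega,\nu)$, $a\mapsto\hat a$, has dense range. There is a unique unitary representation of $\SL$ on $L^2(\Omega,\nu)$ for which this map is equivariant. In it, $T$ is multiplication by the twist $\pi\mapsto\pi(t)$.
\end{thm}

\begin{proof}
Fix $p$ and put $\mathfrak B=p\mathfrak Ap$. This is a separable unital $C^*$-algebra. Its spectrum is the compact open set $\Omega_p=\{\pi\mid\pi(p)\ne0\}$, its center is $C(\Omega_p)$, and its fibers are matrix algebras.

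Left and right multiplication extend to commuting representations of $\mathfrak B$ and $\mathfrak B^{\rm op}$ on $pL^2(A)p$. Since $\mathfrak B$ is nuclear, they give a representation of $\mathfrak B\otimes\mathfrak B^{\rm op}$. The functional $\lim_\omega\Tr(\,\cdot\,W_n)$ is bounded and positive on this algebra. It is a trace, by Proposition \ref{bitrace} and density. We keep the letter $\Phi$ for the extended form.

An extremal tracial state of $\mathfrak B\otimes\mathfrak B^{\rm op}$ is multiplicative on the center. So it is the normalized trace of one fiber. By Choquet's theorem, there is a finite measure $m$ on $\Omega_p\times\Omega_p$ such that
$$\Phi(a,b)=\int\frac{\hat a(\pi)}{\hat p(\pi)}\,\frac{\overline{\hat b(\pi')}}{\hat p(\pi')}\,dm(\pi,\pi')\qquad(a,b\in\mathfrak B).$$
For $f\in C(\Omega_p)$ we have $L_f=R_f$ on $pL^2(A)p$. Hence $\int|f(\pi)-f(\pi')|^2dm=0$, and $m$ is concentrated on the diagonal. So (\ref{verlinde}) holds on $\mathfrak B$ for the measure $\nu_p=\hat p^{-2}m$ on $\Omega_p$.

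Any measure satisfying (\ref{verlinde}) on $pAp$ satisfies it on $\mathfrak B$, because $|\hat a|\le\|a\|_\infty\hat p$. Its restriction to $\Omega_p$ is then determined by the numbers $\Phi(f,p)=\int f\hat p^2d\nu$, $f\in C(\Omega_p)$. Therefore the $\nu_p$ are compatible, and they define a unique measure $\nu$ on $\Omega=\bigcup_p\Omega_p$. It is nonzero since $\Phi(p_\id,p_\id)=1$.

The same inequality shows that the closure of $\{\hat a\mid a\in pAp\}$ contains $f\hat p$ for every $f\in C(\Omega_p)$. These functions are dense in $L^2(\Omega_p,\nu)$. So the range is dense. Since $\Phi$ is invariant, the action on $Z(\Sigma)$ induces a unique unitary action on $L^2(\Omega,\nu)$. Finally, $\pi(t)$ is a scalar, so $\widehat{ta}(\pi)=\pi(t)\hat a(\pi)$.
\end{proof}

If $\Delta$ is finite, then $B(f_n)$ converges to $\lambda$ times the projection onto $\mathcal H$. So the map in Theorem \ref{asymptotic} is a multiple of $\varphi^{-1}$. In Theorem \ref{continuous} we then have $\Phi(a,b)=|\Delta|^{-1}\Tr(L_aR_{b^*})$, and $\nu$ is $|\Delta|^{-1}$ times the counting measure. The representation is given by the usual unitary $S$- and $T$-matrices.

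\section{Calculations for Subfactors of Infinite Depth}

\noindent\underline{Quantum groups and the $A_\infty$-subfactors}

\medskip
Let $K$ be a simply connected compact semisimple Lie group with maximal torus $\mathbb T$, weight lattice $\mathbf P$ and Weyl group $\mathbf W$. Let $0<q\le1$, and let $\Delta$ be the set of irreducible representations of $K_q$. For $K=SU(2)$, the fundamental sector gives a subfactor with principal graph $A_\infty$ and index $(q+q^{-1})^2$. The dimensions are unbounded, so $\cZ_2(A)=0$. The number of sectors grows polynomially, so (G1) holds. For $q=1$ also (G2) holds, and Theorem \ref{asymptotic} applies.

\begin{prop}
For $0<q<1$, Theorem \ref{continuous} applies with $\Omega=(\mathbf P\times\mathbb T)/\mathbf W$. For the weights $f_n/\sum_xf_n(x)$ and all $y,z\in\Delta$,
$$\Phi([y],[z])=\int_{\mathbb T}\chi_y\overline{\chi_z}\,dh,$$
where $\chi_y$ is the classical character and $dh$ is the normalized Haar measure of $\mathbb T$. In particular, $L^2(\Omega,\nu)$ is infinite-dimensional.
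\end{prop}

\begin{proof}
By \cite[\S3]{NY}, the algebra $A$ is a full corner of the convolution algebra of the Drinfeld double $G_q$ of $K_q$. The reduced norms agree, since both are induced by the expectation onto the part with middle label $\id$. By \cite[Theorem 7.1]{VY}, the algebra $C_r^*(G_q)$ consists of the $\mathbf W$-invariant $C_0$-sections of the field of compact operators on the unitary principal series. These representations are parametrized by $\mathbf P\times\mathbb T$, are irreducible, and are equivalent exactly along the orbits of $\mathbf W$ \cite[\S3]{VY}. So $\mathfrak A$ is of type I with the stated Hausdorff spectrum.

We have $\Tr(L_{[y]}R_{[z]^*}\Pi_x)=\dim(yx,xz)$. Let $m_y$ denote weight multiplicities. If the highest weight of $x$ is far enough from the walls of the Weyl chamber, this dimension is $\sum_\mu m_y(\mu)m_z(\mu)$. This is the stated integral. The total weight of the remaining $x$ tends to zero.
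\end{proof}

\noindent\underline{A strongly amenable subfactor without modular data}

\medskip
Let $\Delta$ be generated by a self-conjugate $\rho$ containing $\id$, and put
$$\mu_n(x)=\dim(x,\rho^n)\,d(x)/d(\rho)^n.$$
Amenability means that $\mu_{2n}(\id)^{1/n}\to1$. Strong amenability requires in addition that the random walk with these distributions has no nonconstant bounded harmonic functions. By the entropy criterion of Hiai and Izumi \cite{HI}, strong amenability holds if
\begin{equation}\label{entropy}
\sum_x\mu_n(x)\log\frac{d(x)^2}{\mu_n(x)}=o(n).
\end{equation}

\begin{thm}\label{counter}
There is a strongly amenable subfactor $\rho(M)\subset M$ of finite index whose tube algebra has no nonzero positive trace which is $\SL$-invariant as a functional on $Z(\Sigma)$. It has no nonzero invariant positive bitrace either. In particular, no nonzero form
$$\int\chi(a)\overline{\chi(b)}\,d\nu(\chi),$$
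with $\nu$ a measure on positive traces, is $\SL$-invariant.
\end{thm}

The obstruction comes from the following calculation for automorphisms of order two.

\begin{lem}\label{third}
Let $\psi$ be an invariant trace on the tube algebra of a system $\Delta$, and let $\alpha\in\Delta\setminus\{\id\}$ be an automorphism with $\alpha^2=\operatorname{Ad}v$.
\begin{enumerate}
\item[(i)] If $\alpha(v)=-v$, then $\psi([\alpha])=0$.
\item[(ii)] If $\bar xx\cong\id\oplus\alpha$ for some $x\in\Delta$, then $\psi([\alpha])=\frac13\psi(p_\id)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\psi([\alpha])=\psi(Sp_\alpha)=\psi(p_\alpha)$. In case (i),
$$T^{-2}p_\alpha=(\alpha\alpha|1|\alpha\alpha)^2=v^*\alpha(v)\,p_\alpha=-p_\alpha,$$
so $\psi(p_\alpha)=0$.

In case (ii), the vector $B_xp_\id$ is fixed by $\SL$. By (\ref{Bx}), it lies in the sum of the four lines $(\xi\zeta,\zeta\xi)$ with $\xi,\zeta\in\{\id,\alpha\}$. These lines are spanned by the orthonormal vectors $p_\id$, $p_\alpha$, $Sp_\alpha$ and $Tp_\alpha$. Since $d(x)=\sqrt2$ and $\dim(x,x\alpha)=1$, formula (\ref{tr}) shows that the coefficients of $p_\id$ and $p_\alpha$ are both $1/\sqrt2$. By invariance, the other two coefficients are the same:
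$$B_xp_\id=\tfrac1{\sqrt2}\,(p_\id+p_\alpha+Sp_\alpha+Tp_\alpha).$$
Applying $\psi$ and using (\ref{loop}) gives $2\psi(p_\id)=\psi(p_\id)+3\psi(p_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
{\it Step 1: the construction.} Let $G=(\Z/2\Z)^3$ and $I=\{g\in G\mid g_1=1\}$. The trilinear form
$$F(a,b,c)=a_2b_2c_2+a_3b_3c_3+a_2b_3c_3+a_1b_2c_2+a_1b_3c_3+a_1b_2c_3$$
gives a $3$-cocycle $(-1)^F$, and
$$F(g,g,g)=(1+g_1)(g_2+g_3+g_2g_3).$$
So the restriction of the cocycle to $\langle g\rangle$ is trivial for the four elements of $I$, and nontrivial for the other three nonzero elements.

Every class in $H^3(G,U(1))$ is the obstruction of an embedding of $G$ in the outer automorphism group of the hyperfinite II$_1$ factor \cite{Jones}. Tensoring with a type III factor, we get a type III factor $N$ and automorphisms $\theta_g$ representing such an embedding, with the following properties. If $g\in I$, then $\theta_g^2=\id$. If $g\notin I$ and $g\ne0$, then $\theta_g^2=\operatorname{Ad}v_g$ with $\theta_g(v_g)=-v_g$. For $g\in I$, let
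$$\kappa_g:N\longrightarrow N_g=N\rtimes_{\theta_g}\Z/2\Z$$
be the inclusion. Then $\bar\kappa_g\kappa_g\cong\id\oplus\theta_g$.

Fix one faithful normal state on $N$ and one on each $N_g$, and form the infinite tensor product over five rays
$$M=\Bigl(\bigotimes_{j\le0}N\Bigr)\otimes\bigotimes_{g\in I}\Bigl(\bigotimes_{j\ge1}N_g\Bigr).$$
For $g\in I$, the first ray and the ray of $N_g$ together form a line. Let $x_g$ be the endomorphism of $M$ which moves every tensor factor on this line one step to the right, applying $\kappa_g$ to the factor that leaves place $0$. It acts as the identity on the other three rays. The underlying shifts generate one of Houghton's groups \cite{Houghton}.

The map $x_g$ is $\kappa_g$ at place $0$ followed by an isomorphism. Hence
$$\bar x_gx_g\cong\id\oplus\alpha_g,$$
where $\alpha_g$ denotes $\theta_g$ acting at place $0$. Let $\Delta$ be generated by
$$\rho=\id\oplus\bigoplus_{g\in I}(x_g\oplus\bar x_g).$$
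Since $I$ generates $G$, we may assume that $\alpha_g\in\Delta$ for all $g\in G$.

\smallskip
{\it Step 2: traces.} Let $\psi$ be a positive invariant trace. The $[\alpha_g]$ form a unitary representation of $G$ in $p_\id Ap_\id$. So
$$e=\frac18\sum_{g\in G}(-1)^{g_1}[\alpha_g]$$
is a projection. Lemma \ref{third} gives
$$0\le\psi(e)=\frac18\Bigl(1-\frac43\Bigr)\psi(p_\id).$$
Therefore $\psi(p_\id)=0$. By the Cauchy-Schwarz inequality, $\psi$ vanishes on $p_\id Ap_\id$. Then $\psi(p_\xi)=\psi([\xi])=0$ for every $\xi$, and the same inequality gives $\psi=0$.

If $\Phi$ is an invariant positive bitrace, then $\Phi(\,\cdot\,,p_\id)$ is a positive invariant trace. So $\Phi(p_\id,p_\id)=0$. The Cauchy-Schwarz inequality on $A\otimes A^{\rm op}$ gives $\Phi(p_\xi,p_\eta)=\Phi([\xi],[\eta])=0$ for all $\xi,\eta$, and then $\Phi=0$.

\smallskip
{\it Step 3: strong amenability.} To sample $\mu_n$, choose a word of $n$ independent letters from $\id$, $x_g$, $\bar x_g$, with probabilities proportional to their dimensions. Then choose an irreducible component of the word. As the letters are applied, the number of letters $x_g$ minus the number of letters $\bar x_g$ is a centered random walk on $\Z$. With probability tending to one, all four of these walks stay within $R=n^{2/3}$ of the origin.

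For such a word, the tensor factors at distance more than $4R+1$ from place $0$ are only translated along their rays. The other $O(R)$ factors are moved to places at distance $O(R)$ from $0$, and each is acted on by a product of the maps $\kappa_g$ and $\bar\kappa_g$. The irreducible components of these products lie in a fixed finite set, because the $\theta_g$ form a finite system.

All such words together therefore have at most $\exp(O(R\log R))$ distinct irreducible components, each of dimension $\exp(O(R))$. So we have sets $E_n\subset\Delta$ with
$$\mu_n(E_n)\to1,\qquad\sum_{x\in E_n}d(x)^2=e^{o(n)}.$$
The sum of $d(x)^2$ over the whole support of $\mu_n$ is at most $d(\rho)^{2n}$. By concavity of the logarithm, the left side of (\ref{entropy}) is at most
$$\log2+\log\sum_{x\in E_n}d(x)^2+(1-\mu_n(E_n))\,2n\log d(\rho)=o(n).$$
So the subfactor is strongly amenable.
\end{proof}

Theorem \ref{counter} shows that strong amenability cannot replace the growth conditions in Section 5. It also restricts the possible answers to Sato's question: a state sum theory for all strongly amenable subfactors cannot assign a nonzero positive bitrace to $\Sigma\times[0,1]$. It does not exclude invariants of another kind.

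The hypothesis on $\mathfrak A$ in Theorem \ref{continuous} was used to show that the bitrace of Proposition \ref{bitrace} is concentrated on the diagonal. We have not been able to remove it, and we propose the following.

\begin{conj}
If the principal graph has polynomial growth, then the renormalized state sum has the form $\int\chi(a)\overline{\chi(b)}\,d\nu(\chi)$ for a measure $\nu$ on the extremal positive traces of the tube algebra.
\end{conj}

\end{document}
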